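\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Pointwise Schwarz Symmetrization for Elliptic Equations\\ with Absorption in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ solve $-\Delta u=f(u)$ with zero boundary values in an open subset of $\R^n$ of finite measure, and let $U$ solve the same problem in the ball of equal measure. For nondecreasing $f$, Talenti's method gives $u^\sharp\le U$. For decreasing $f$ it gives only integral inequalities. We prove that $u^\sharp\le U$ holds in every dimension, with no assumption on the domain, whenever $f$ is nonincreasing and concave. This covers $-\Delta u+cu=1$ and the usual dead core problems. The main step is a sharp isoperimetric inequality for $\int_{\partial\Omega}|\nabla u|^{-1}$. We also show that for $n\ge3$ the comparison can fail when $f$ is concave but not monotone.
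\end{abstract}

\section{Introduction}

This paper concerns the distribution function of the solution of
\begin{equation*}
\left\{\begin{array}{rcll}
-\Delta u&=&f(u)&\ \text{in }\Omega\\[2pt]
u&=&0&\ \text{on }\partial\Omega,
\end{array}\right.\tag{${\rm P}_\Omega$}
\end{equation*}
where $\Omega\subset\R^n$, $n\ge2$, is an open set of finite measure. The hypotheses on $f$ are:

\medskip
\noindent (H1) $0<M<\infty$ and $f:[0,M)\to(0,\infty)$ is nonincreasing;\\
(H2) $f$ is concave.
\medskip

\noindent Put $W(t)=\int_t^Mf$. By the solution of $({\rm P}_\Omega)$ we mean the unique minimizer of the strictly convex functional
\begin{equation}\label{energy}
\int_\Omega \tfrac12|\nabla v|^2+W(v)\,dx,\qquad v\in H^1_0(\Omega),\quad 0\le v\le M.
\end{equation}
If $f(M^-)=0$, this is the usual weak solution. If $f(M^-)>0$, it solves the obstacle problem $-\Delta u=f(u)\chi_{\{u<M\}}$.

Let $B$ be the ball centered at the origin with $|B|=|\Omega|$, let $U$ be the solution of $({\rm P}_B)$, and let $u^\sharp$ be the Schwarz symmetrization of $u$. Our main result, Theorem \ref{main}, states that
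\begin{equation}\label{pointwise}
u^\sharp\le U\quad\text{in }B.
\end{equation}
Equivalently, $|\{u>t\}|\le|\{U>t\}|$ for all $t\ge0$. It is deduced from the inequality
\begin{equation}\label{boundary}
\int_{\partial\Omega}\frac{dH^{n-1}}{|\nabla u|}\ \ge\ \int_{\partial B}\frac{dH^{n-1}}{|\nabla U|},
\end{equation}
which we prove for all bounded smooth $\Omega$.

The basic example is $-\Delta u+cu=1$ with $c>0$. The theorem also applies to $-\Delta u+k(u)=1$ with $k$ convex and increasing, $k(0)=0$. With $w=1-u$, it applies to the reaction--diffusion problem $\Delta w=\phi(w)$, $w=1$ on $\partial\Omega$, for every concave nondecreasing rate $\phi$.

Monotonicity cannot be removed from (H1). In Theorem \ref{counter} we construct, for each $n\ge3$, a concave $f$ with $f(t)/t$ strictly decreasing and a spherical shell for which \eqref{pointwise} is false.

\medskip

Comparisons of this kind go back to Talenti \cite{T}, who proved \eqref{pointwise} for the Poisson equation. For nondecreasing $f$, related results are due to Bandle \cite{B} and Lions \cite{L}. Bonorino and Montenegro \cite{BM} proved \eqref{pointwise} for nondecreasing $f$ and a large class of quasilinear operators, with $U$ the maximal radial solution. They also studied what survives without this monotonicity. When $f(t)/t$ is decreasing, and for equations with an absorption term, they obtained $\max u\le\max U$. Theorem \ref{main} strengthens this to a comparison of all level sets under (H1)--(H2). Theorem \ref{counter} shows that the decrease of $f(t)/t$ alone does not allow such a strengthening.

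When the absorption term is kept in the symmetrized problem, the classical substitute for \eqref{pointwise} is a comparison of mass concentrations. See Chiti \cite{C}, Lions \cite{L}, V\'azquez \cite{V}, Bandle, Sperb and Stakgold \cite{BSS}, D\'{\i}az \cite{D}, and Alvino, Lions and Trombetti \cite{ALT}. With $k=f(0)-f$, it reads
\begin{equation}\label{mass}
\int_{B_r}k(u^\sharp)\,dx\le\int_{B_r}k(U)\,dx\qquad\text{for all }B_r\subset B.
\end{equation}
This controls convex increasing functions of $k(u)$, but not individual level sets. We know of no published proof of \eqref{pointwise} in dimension $n\ge3$, even for $-\Delta u+cu=1$.

The difficulty can be seen at the boundary. Talenti's argument bounds the left side of \eqref{boundary} from below by
\[
P(\Omega)^2\Big/\int_\Omega f(u)\,dx,
\]
where $P$ is the perimeter. By \eqref{mass}, the denominator is at least as large as it is for the ball, which is the wrong direction. A tiny hole in $\Omega$ increases the flux by an amount comparable to its capacity, while the perimeter hardly changes. Moreover, \eqref{pointwise} is false for variable coefficients (Remark \ref{variable}), so the proof must use more than ellipticity and the isoperimetric inequality.

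We proceed in two steps. First we show that $\Omega$ may be replaced, in Talenti's lower bound, by a set of least perimeter containing it. Then we bound the flux of such a set by means of the Minkowski inequality of Agostiniani, Fogagnolo and Mazzieri \cite{AFM}. Several tools are borrowed. Minimizing hulls are used as in Huisken and Ilmanen \cite{HI}; see also \cite{DL} for outward minimizing sets. Our gradient bound is of the type of Payne and Modica \cite{S,Mo}, and is derived from the standard translation argument for sup-convolutions \cite{CIL}. Test functions depending on the distance to the boundary go back to P\'olya \cite{P} and Payne and Weinberger \cite{PW}, and were used for convex sets in \cite{BNT}.

Section \ref{PR} collects facts about outward minimizing sets. Section \ref{RS} deals with radial and one-dimensional solutions. Section \ref{CH} contains the passage to the hull, and Section \ref{MR} the main theorem and its applications. The counterexample is in Section \ref{CE}. We do not treat nonconcave $f$, the $p$-Laplacian with $p\ne2$, or the cases of equality.

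\section{Preliminary Results}\label{PR}

Write $\omega_n$ for the measure of the unit ball and $\sigma_n=n\omega_n$. For $u\ge0$ set
\[
\mu_u(t)=|\{u>t\}|,\qquad u^*(s)=\inf\{t\ge0:\mu_u(t)\le s\},\qquad u^\sharp(x)=u^*(\omega_n|x|^n).
\]
Functions in $H^1_0$ are extended by zero.

Until the last step of the proof of Theorem \ref{main} we work in a smaller class of nonlinearities. Let $\cF$ consist of the polynomials that are concave and nonincreasing on some interval $[0,M]$ and satisfy $f(0)>0=f(M)$. We extend $f$ and $W$ by zero for $t>M$. If $f\in\cF$, then $f>0$ on $[0,M)$, $f'(M)<0$, and $f(\cdot+t)\in\cF$ for $0\le t<M$.

For $f\in\cF$ and an open set $D$ of finite measure, $u_D$ denotes the solution of $({\rm P}_D)$. It is smooth in $D$, and $0<u_D<M$ there by the strong maximum principle. Since $f$ is nonincreasing, the comparison principle holds for weak subsolutions and supersolutions. We put
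\[
I(D)=\int_Df(u_D)\,dx,\qquad \cE(D)=\int_D\tfrac12|\nabla u_D|^2+W(u_D)\,dx .
\]

For sets of finite perimeter we refer to \cite{Ma}. Given $\kappa\ge0$, let $\cP_\kappa(F)=P(F)+\kappa|F|$. This functional is lower semicontinuous in $L^1$ and satisfies
\begin{equation}\label{submod}
\cP_\kappa(E\cap F)+\cP_\kappa(E\cup F)\le\cP_\kappa(E)+\cP_\kappa(F).
\end{equation}
A bounded set $E$ is \emph{$\kappa$-outward minimizing} if $\cP_\kappa(E)\le\cP_\kappa(F)$ for all bounded $F\supset E$. It is then also $\kappa'$-outward minimizing for every $\kappa'\ge\kappa$. A \emph{$\kappa$-hull} of a bounded open set $D$ is a minimizer of $\cP_\kappa$ among bounded sets containing $D$. Hulls exist by the direct method, because intersection with a ball does not increase the perimeter. Every $\kappa$-hull is $\kappa$-outward minimizing.

\begin{remark}\label{hulls}
(a) Let $E$ be $\kappa$-outward minimizing and $m(r)=|B_r(x)\setminus E|$. Comparison with $E\cup B_r(x)$ gives $P(B_r(x)\setminus E)\le2m'(r)+\kappa m(r)$ for a.e.\ $r$. By the isoperimetric inequality, either $m$ vanishes near $0$ or $m(r)\ge cr^n$ for small $r$. Hence $E$ agrees a.e.\ with the open set of points $x$ for which $m$ vanishes near $0$. We always use this representative.

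(b) If $E$ is a $\kappa$-hull and $E'$ is a $\kappa'$-hull of the same set, with $\kappa>\kappa'$, then $E\subset E'$. Indeed, add $\cP_\kappa(E)\le\cP_\kappa(E\cap E')$ and $\cP_{\kappa'}(E')\le\cP_{\kappa'}(E\cup E')$, and use \eqref{submod} for $P$. The result is $(\kappa-\kappa')|E\setminus E'|\le0$.
\end{remark}

\begin{lemma}\label{parallel}
Let $E$ be $\kappa$-outward minimizing, $d(x)={\rm dist}(x,\R^n\setminus E)$ and $E^\tau=\{d>\tau\}$. Then:

\noindent (i) $E^\tau$ is $\kappa$-outward minimizing for every $\tau>0$;

\noindent (ii) $\eps^{-1}|\{0<d<\eps\}|\to P(E)$ as $\eps\to0$;

\noindent (iii) $\Delta d\le\kappa$ in $E$ in the sense of distributions.
\end{lemma}

\begin{proof}
By \eqref{submod}, $E$ is $\kappa$-outward minimizing if and only if $\cP_\kappa(E\cap F)\le\cP_\kappa(F)$ for every bounded $F$. This property is preserved by translations, by finite intersections and, by lower semicontinuity, by countable intersections.

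Let $(e_j)$ be dense in $B_\tau(0)$ and let $A=\bigcap_j(E-e_j)$. Then $E^\tau\subset A$. Put $A'=A\cap\{d<\tau\}$. The continuous function $e\mapsto|(A'+e)\setminus E|$ vanishes at each $e_j$, hence on $B_\tau(0)$. Integrating in $e$ gives $\int_{A'}|B_\tau(x)\setminus E|\,dx=0$. The integrand is positive by Remark \ref{hulls}(a), so $|A'|=0$. Since $|\{d=\tau\}|=0$, we have $A=E^\tau$ a.e., and (i) follows.

By (i), $P(E^\tau)\le P(E)+\kappa|E\setminus E^\tau|$. Together with lower semicontinuity, this gives $P(E^\tau)\to P(E)$ as $\tau\to0$. Since $|\nabla d|=1$ a.e.\ in $E$, the coarea formula gives (ii).

Let $0\le\varphi\in C_c^\infty(E)$. The superlevel sets of $d+\eps\varphi$ contain those of $d$. By (i) and the coarea formula,
\[
\int|\nabla(d+\eps\varphi)|\,dx+\kappa\eps\int\varphi\,dx\ge\int|\nabla d|\,dx .
\]
Differentiating at $\eps=0^+$ gives (iii).
\end{proof}

The next lemma is a consequence of the Minkowski inequality of \cite{AFM}. Its proof is in the Appendix.

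\begin{lemma}\label{minkowski}
Let $E$ be $0$-outward minimizing and write $P(E)=\sigma_nL^{n-1}$. Then $P(E^\tau)\le\sigma_n(L-\tau)^{n-1}$ for $0<\tau<\max d$.
\end{lemma}

\section{Study of the radial and one-dimensional solutions}\label{RS}

Let $f\in\cF$. Let $U=U(r)$ be the solution in the ball of radius $R$, and put $g=-U'$. For $0\le t<M$ and $s=\omega_nR^n$, define
\[
\Gamma(t,s)=\frac{\text{boundary gradient of the solution in $B_R$ with nonlinearity $f(\cdot+t)$}}{P(B_R)} .
\]
The restriction of $U-t$ to $\{U>t\}$ is the solution for $f(\cdot+t)$ in that ball. Therefore
\begin{equation}\label{radialode}
-\frac{dU^*}{ds}(s)=\Gamma(U^*(s),s),\qquad I(B_R)=\Gamma(0,|B_R|)\,P(B_R)^2 .
\end{equation}

\begin{lemma}\label{radial}
The function $\Gamma$ is nonincreasing in each variable. Moreover, $g(r)/r$ is nondecreasing on $(0,R]$, and
\begin{equation}\label{firstintegral}
W(U(r))-W(U(0))=\tfrac12g(r)^2+(n-1)\int_0^r\frac{g(\rho)^2}{\rho}\,d\rho .
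\end{equation}
\end{lemma}

\begin{proof}
Monotonicity in $t$ follows from the comparison principle. The function $v(x)=R^{-2}U(R|x|)$ solves $-\Delta v=f(R^2v)$ in the unit ball, so it is nonincreasing in $R$. The same is then true of its boundary gradient $g(R)/R$, and of $g(R)/R^{n-1}$ because $n\ge2$. The argument applies to each $f(\cdot+t)$, and gives monotonicity in $s$.

The quantity $ng(r)/r$ is the mean value of $f(U)$ over $B_r$, and $f(U)$ is nondecreasing in $r$. Finally, multiplying $g'+(n-1)g/r=f(U)$ by $g$ and integrating gives \eqref{firstintegral}.
\end{proof}

We also need the increasing solutions of $v''+\kappa v'+f(v)=0$ that tend to $M$. We write them in the form $v'=G_\kappa(v)$.

\begin{lemma}\label{profile}
For $\kappa\ge0$ there is a smooth function $G_\kappa$ on $[0,M]$, positive on $[0,M)$, with $G_\kappa(M)=0$ and
\begin{equation}\label{Gode}
-G_\kappa'=\kappa+f/G_\kappa .
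\end{equation}
It is decreasing and concave. The number $G_\kappa(0)$ is continuous and increasing in $\kappa$, and tends to infinity with $\kappa$.
\end{lemma}

\begin{proof}
Since $f'(M)<0$, the point $(M,0)$ is a saddle of the polynomial system $v'=z$, $z'=-\kappa z-f(v)$. Its stable manifold is locally a smooth graph $z=G_\kappa(v)$, which depends continuously on $\kappa$ and has slope
\[
G_\kappa'(M)=-\tfrac12\Big(\kappa+\sqrt{\kappa^2-4f'(M)}\Big).
\]
It satisfies \eqref{Gode}, so it extends to $[0,M]$ as a decreasing function with $G_\kappa(0)\ge\kappa M$.

If $\kappa>\kappa'$, then $G_\kappa>G_{\kappa'}$ just to the left of $M$. At a zero in $[0,M)$, the difference $G_\kappa-G_{\kappa'}$ would have derivative $\kappa'-\kappa<0$. This is impossible at the largest such zero, so there is none.

To prove concavity, write $G=G_\kappa$ and $y=f/G$, a smooth positive function on $[0,M]$. Differentiating $f=yG$ twice and using $G'=-\kappa-y$, we get
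\[
Gy''=f''+(2\kappa+3y)y' .
\]
Suppose $y'(t_0)<0$. Since $f''\le0$, it follows that $y'\le y'(t_0)$ on $[t_0,M)$, and then $y''\le-c/G$ there for some $c>0$. This contradicts the boundedness of $y''$. Thus $G''=-y'\le0$.
\end{proof}

For the rest of this section fix $\kappa\ge0$, and put
\[
G=G_\kappa,\qquad b=-G',\qquad \Phi(t)=\int_0^t\frac{d\tau}{G(\tau)} .
\]
Then $b$ is nondecreasing and $\Phi$ maps $[0,M)$ onto $[0,\infty)$. If $v=\Phi^{-1}(\delta)$, equation \eqref{Gode} gives
\begin{equation}\label{change}
\Delta v+f(v)=G(v)\big[\Delta\delta-\kappa+b(v)(1-|\nabla\delta|^2)\big].
\end{equation}

\begin{lemma}\label{envelope}
Let $D$ be bounded and open, and suppose that $u=u_D$ is continuous on $\R^n$. Let
\[
\hat\delta(x)=\max_{y\in\R^n}\big(\Phi(u(y))-|x-y|\big)
\]
be the least $1$-Lipschitz majorant of $\Phi(u)$. Put $\hat u=\Phi^{-1}(\hat\delta)$ and $\hat D=\{\hat u>0\}$. Then $|\nabla\hat u|\le G(\hat u)$ a.e., with equality a.e.\ in $\{\hat u>u\}$, and $-\Delta\hat u\le f(\hat u)$ weakly in $\hat D$.
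\end{lemma}

\begin{proof}
If $\hat u(x)>u(x)$, a cone of slope one with vertex $y\ne x$ touches $\hat\delta$ from below at $x$. This proves the statement about the gradient.

Let $\delta=\Phi(u)$, and let a smooth function $\varphi$ touch $\hat\delta$ from above at $x\in\hat D$. Choose a maximizer $y$ in the definition of $\hat\delta(x)$. Then $\delta(y)>0$, so $y\in D$. For $z$ near $y$,
\[
\delta(z)-|x-y|\le\hat\delta(z+x-y)\le\varphi(z+x-y),
\]
with equality at $z=y$. Hence $\nabla\varphi(x)=\nabla\delta(y)$ and, by \eqref{change},
\[
\Delta\varphi(x)\ge\Delta\delta(y)=\kappa-b(u(y))\big(1-|\nabla\varphi(x)|^2\big).
\]
If $y=x$, then $u(y)=\hat u(x)$. If $y\ne x$, then $|\nabla\delta(y)|=1$ and the last term vanishes. In both cases $b(u(y))$ may be replaced by $b(\hat u(x))$. By \eqref{change}, $\hat u$ is a viscosity subsolution of $-\Delta v=f(v)$ in $\hat D$. Since $f(\hat u)$ is continuous, it is also a distributional subsolution.
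\end{proof}

\begin{lemma}\label{gradient}
If $E$ is $\kappa$-outward minimizing, then $\Phi(u_E)$ is $1$-Lipschitz on $\R^n$. In particular, $|\nabla u_E|\le G(u_E)$.
\end{lemma}

\begin{proof}
By Lemma \ref{parallel}(iii) and \eqref{change}, $\Phi^{-1}(d)$ is a supersolution in $E$. Hence $\Phi(u_E)\le d$, and $u_E$ is continuous on $\R^n$. Apply Lemma \ref{envelope} with $D=E$. Since $d$ is $1$-Lipschitz, $\hat\delta\le d$. So $\hat u$ is a subsolution in $H^1_0(E)$, and the comparison principle gives $\hat u\le u_E$. Therefore $\Phi(u_E)=\hat\delta$.
\end{proof}

\section{Comparison with the minimizing hull}\label{CH}

Throughout this section $f\in\cF$. The first lemma compares the boundary flux of a subsolution with that of the solution in a hull. It is stated with cutoff functions, so that no boundary regularity is needed.

\begin{lemma}\label{step}
Let $\kappa\ge\kappa'\ge0$, $G=G_\kappa$ and $0<\Lambda\le G(0)$. Let $D$ be bounded and open, and let $E$ be a $\kappa'$-hull of $D$. Let $v$ and $\psi$ be Lipschitz functions on $\R^n$ that are positive in $D$ and vanish elsewhere, with $v\le C\psi$, $v<M$ and
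\[
-\Delta v\le f(v),\qquad|\nabla v|\le G(v)\qquad\text{in }D.
\]
Put $\chi_\eps=\min\{\psi/\eps,1\}$. Then
\begin{equation}\label{stepineq}
\begin{split}
\liminf_{\eps\to0}\int\big(\Lambda|\nabla\chi_\eps|-\nabla v\cdot\nabla\chi_\eps\big)_+dx\ \ge\ &\Lambda P(E)-I(E)\\
&-(\kappa-\kappa')\Lambda|E\setminus D| .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $w=u_E$ and $\gamma=G(0)$. By comparison, $v\le w$. The set $E$ is $\kappa$-outward minimizing, so $|\nabla w|\le G(w)$ by Lemma \ref{gradient}.

\smallskip\noindent{\it Part 1: the flux.} Consider the bounded vector field
\[
X=G(w)\nabla v-G(v)\nabla w\qquad\text{in }D.
\]
With $b=-G'$, equation \eqref{Gode} reads $f=(b-\kappa)G$. Hence, in the sense of distributions,
\begin{align*}
{\rm div}\,X&\ge G(v)f(w)-G(w)f(v)-\big(b(w)-b(v)\big)\nabla v\cdot\nabla w\\
&=\big(b(w)-b(v)\big)\big(G(v)G(w)-\nabla v\cdot\nabla w\big)\ \ge\ 0 .
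\end{align*}
In the last inequality we used the concavity of $G$ and the two gradient bounds. Testing with $\chi_\eps\in H_0^1(D)$ gives
\[
\int G(w)\nabla v\cdot\nabla\chi_\eps\,dx\le\gamma\int\nabla w\cdot\nabla\chi_\eps\,dx+\int\big(G(v)-\gamma\big)\nabla w\cdot\nabla\chi_\eps\,dx .
\]
The first integral on the right equals $\int f(w)\chi_\eps$. The second is bounded by a constant times $|\{0<\psi<\eps\}|$, because $v\le C\psi$. Therefore
\begin{equation}\label{flux}
\limsup_{\eps\to0}\int G(w)\nabla v\cdot\nabla\chi_\eps\,dx\le\gamma\int_Df(w)\,dx .
\end{equation}

\smallskip\noindent{\it Part 2: the area.} The Lipschitz functions $\varphi_\eps=\gamma-(1-\chi_\eps)G(w)$ vanish outside $E$. They converge in $L^1$ to the function $\varphi$ equal to $\gamma$ in $D$ and to $\gamma-G(w)$ elsewhere. For $0<t<\gamma$, the set $\{\varphi>t\}$ is bounded and contains $D$. The coarea formula and the minimality of $E$ then give
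\[
|D\varphi|(\R^n)\ge\gamma\,\cP_{\kappa'}(E)-\kappa'\int\varphi\,dx=\gamma P(E)+\kappa'\int_{E\setminus D}G(w)\,dx .
\]
On the other hand, by lower semicontinuity,
\[
|D\varphi|(\R^n)\le\liminf_{\eps\to0}\int G(w)|\nabla\chi_\eps|\,dx+\int_{E\setminus D}|\nabla G(w)|\,dx,
\]
and $|\nabla G(w)|\le b(w)G(w)=\kappa G(w)+f(w)$. Since $G(w)\le\gamma$, we obtain
\begin{equation}\label{area}
\liminf_{\eps\to0}\int G(w)|\nabla\chi_\eps|\,dx\ge\gamma P(E)-\int_{E\setminus D}f(w)\,dx-(\kappa-\kappa')\gamma|E\setminus D| .
\end{equation}

\smallskip\noindent{\it Part 3: conclusion.} Because $0\le G(w)/\gamma\le1$, the integrand in \eqref{stepineq} is at least
\[
\frac{G(w)}{\gamma}\big(\Lambda|\nabla\chi_\eps|-\nabla v\cdot\nabla\chi_\eps\big).
\]
Now apply \eqref{flux} and \eqref{area}, and use $\Lambda/\gamma\le1$.
\end{proof}

\begin{proposition}\label{hullprop}
Let $D$ be a bounded open set with smooth boundary and let $E$ be a $0$-hull of $D$. Then, for every $\Lambda>0$,
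\begin{equation}\label{truncated}
\int_{\partial D}\big(\Lambda-|\nabla u_D|\big)_+\,dH^{n-1}\ge\Lambda P(E)-I(E).
\end{equation}
Consequently,
\begin{equation}\label{hullineq}
\int_{\partial D}\frac{dH^{n-1}}{|\nabla u_D|}\ge\frac{P(E)^2}{I(E)} .
\end{equation}
\end{proposition}

\begin{proof}
Write $u=u_D$. If $\Lambda\le G_0(0)$, set $\kappa_1=0$ and $E_1=E$. Otherwise, choose $\kappa_1>0$ with $G_{\kappa_1}(0)=\Lambda$, and let $E_1$ be a $\kappa_1$-hull of $D$.

Let $\hat u$ and $\hat D$ be given by Lemma \ref{envelope} with $\kappa=\kappa_1$. By Lemma \ref{gradient}, $\Phi(u_{E_1})$ is a $1$-Lipschitz majorant of $\Phi(u)$. Hence $D\subset\hat D\subset E_1$, and $E_1$ is also a $\kappa_1$-hull of $\hat D$. Lemma \ref{step}, with $v=\psi=\hat u$ and $\kappa=\kappa'=\kappa_1$, gives
\[
\liminf_{\eps\to0}\frac1\eps\int_{\{0<\hat u<\eps\}}|\nabla\hat u|\big(\Lambda-|\nabla\hat u|\big)_+dx\ge\Lambda P(E_1)-I(E_1).
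\]
On $\{u<\hat u<\eps\}$ we have $|\nabla\hat u|=G_{\kappa_1}(\hat u)\ge\Lambda-C\eps$ a.e., so this set contributes nothing in the limit. On $\{\hat u=u\}$ we have $\nabla\hat u=\nabla u$ a.e. Since $u$ is smooth up to $\partial D$ and $\nabla u\ne0$ there, the coarea formula yields
\begin{equation}\label{first}
\int_{\partial D}\big(\Lambda-|\nabla u|\big)_+\,dH^{n-1}\ge\Lambda P(E_1)-I(E_1).
\end{equation}
If $\kappa_1=0$, this is \eqref{truncated}.

If $\kappa_1>0$, take equally spaced numbers $\kappa_1>\kappa_2>\dots>\kappa_N=0$, and $\kappa_i$-hulls $E_i$ of $D$, with $E_N=E$. Put $\Lambda_i=G_{\kappa_i}(0)$. By Remark \ref{hulls}(b) the sets $E_i$ increase, so $E_{i+1}$ is a $\kappa_{i+1}$-hull of $E_i$.

We apply Lemma \ref{step} to $E_i\subset E_{i+1}$, with $\kappa=\kappa_i$, $\kappa'=\kappa_{i+1}$, the constant $\Lambda_i$, the function $v=u_{E_i}$, and $\psi={\rm dist}(\cdot,\R^n\setminus E_i)$. Its hypotheses hold by Lemma \ref{gradient}. In this case the expression in parentheses in \eqref{stepineq} is nonnegative. Its integral equals
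\[
\frac{\Lambda_i}{\eps}|\{0<\psi<\eps\}|-\int f(v)\chi_\eps\,dx,
\]
which tends to $\Lambda_iP(E_i)-I(E_i)$ by Lemma \ref{parallel}(ii). Thus
\[
\Lambda_iP(E_i)-I(E_i)\ge\Lambda_iP(E_{i+1})-I(E_{i+1})-\frac{\kappa_1\Lambda}{N-1}|E_{i+1}\setminus E_i| .
\]
Since $E$ has the least perimeter among sets containing $D$,
\[
\Lambda_iP(E_{i+1})\ge\Lambda_{i+1}P(E_{i+1})+(\Lambda_i-\Lambda_{i+1})P(E).
\]
Summing over $i$, we get
\[
\Lambda P(E_1)-I(E_1)\ge\Lambda P(E)-I(E)-\frac{\kappa_1\Lambda}{N-1}|E| .
\]
Letting $N\to\infty$ and using \eqref{first} proves \eqref{truncated}.

Finally, $1/s\ge(2a-s)_+/a^2$ for all $a,s>0$. Taking $a=I(E)/P(E)$ and $\Lambda=2a$ gives \eqref{hullineq}.
\end{proof}

\section{The pointwise comparison}\label{MR}

It remains to bound $I(E)$ from above for outward minimizing $E$. We begin with the energy.

\begin{lemma}\label{energylemma}
Let $f\in\cF$, let $E$ be $0$-outward minimizing, and let $B$ be a ball with $|B|=|E|>0$. Then
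\[
2\big(\cE(E)-\cE(B)\big)\le M\,I(B)\left(\frac{P(E)^2}{P(B)^2}-1\right).
\]
\end{lemma}

\begin{proof}
Let $R$ be the radius of $B$, let $U$ and $g$ be as in Section \ref{RS}, and write $P(E)=\sigma_nL^{n-1}$. Then $\max d\le R\le L$. By \eqref{firstintegral},
\[
e(r):=\tfrac12g(r)^2+W(U(r))-W(U(0))=g(r)^2+(n-1)\int_0^r\frac{g^2}{\rho}\,d\rho\ \ge\ 0 .
\]
We use $U(R-d)$ as a competitor for $\cE(E)$. The constant $W(U(0))$ contributes equally to the two energies, because $|E|=|B|$. The coarea formula and Lemma \ref{minkowski} give
\begin{align*}
\cE(E)-\cE(B)&\le\sigma_n\int_0^Re(r)\big[(r+L-R)^{n-1}-r^{n-1}\big]dr\\
&=(n-1)\sigma_n\int_0^{L-R}\!\!\int_0^Re(r)(r+a)^{n-2}\,dr\,da .
\end{align*}
By Fubini's theorem, the inner integral equals
\[
\int_0^R\frac{g^2}{r}\Big[r(r+a)^{n-2}+(R+a)^{n-1}-(r+a)^{n-1}\Big]dr\le(R+a)^{n-1}\int_0^R\frac{g^2}{r}\,dr .
\]
Since $g(r)/r\le g(R)/R$ and $\int_0^Rg=U(0)\le M$, the last integral is at most $Mg(R)/R$. Recall that $I(B)=\sigma_nR^{n-1}g(R)$. We obtain
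\[
2\big(\cE(E)-\cE(B)\big)\le M\,I(B)\,\frac{2(n-1)}{n}\Big(\frac{L^n}{R^n}-1\Big).
\]
The exponent $q=2(n-1)/n$ is at least $1$. So $q(y-1)\le y^q-1$ for $y=L^n/R^n$, and the lemma follows.
\end{proof}

\begin{theorem}\label{main}
Let $n\ge2$ and let $f$ satisfy {\rm (H1)} and {\rm (H2)}. Let $\Omega\subset\R^n$ be an open set of finite measure and $B$ the ball centered at the origin with $|B|=|\Omega|$. Then the solutions $u$ of $({\rm P}_\Omega)$ and $U$ of $({\rm P}_B)$ satisfy
\[
u^\sharp\le U\quad\text{in }B.
\]
If $\Omega$ is bounded and smooth, then \eqref{boundary} also holds.
\end{theorem}

\begin{proof}
Define
\[
\Theta=\sup\frac{I(E)\,P(B_E)^2}{I(B_E)\,P(E)^2},
\]
where the supremum is over all $f\in\cF$ and all nonempty $0$-outward minimizing sets $E$, and $B_E$ is a ball with $|B_E|=|E|$. Balls are admissible, so $\Theta\ge1$. We show that $\Theta$ is finite, that the theorem holds up to the factor $\Theta$, and that this in turn forces $\Theta=1$.

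\smallskip\noindent{\it Part 1: $\Theta\le2$.} For $f\in\cF$ let
\[
N(t)=2W(t)-(M-t)f(t)\quad\text{on }[0,M],\qquad N(t)=0\quad\text{for }t>M.
\]
Then $N'=-f-(M-t)f'$. Concavity and $f(M)=0$ give $f(t)+(M-t)f'(t)\ge0$. Hence
\begin{equation}\label{N}
-f\le N'\le0,\qquad 0\le N\le W\le Mf .
\end{equation}
Testing the equation with $u_D$ shows that $\int|\nabla u_D|^2=\int u_Df(u_D)$. Therefore
\[
M\,I(D)=2\cE(D)-\int_DN(u_D)\,dx .
\]
We apply this to $E$ and to $B_E$, and use Lemma \ref{energylemma}. With $U=u_{B_E}$, the result is
\begin{equation}\label{key}
\frac{I(E)}{I(B_E)}\le\frac{P(E)^2}{P(B_E)^2}+\frac{1}{M\,I(B_E)}\left(\int_{B_E}N(U)\,dx-\int_EN(u_E)\,dx\right).
\end{equation}
By \eqref{N}, the last term is at most $1$. Since $P(E)\ge P(B_E)$, we get $\Theta\le2$.

\smallskip\noindent{\it Part 2: for $f\in\cF$ and every open set $D$ of finite measure,}
\begin{equation}\label{theta}
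u_D^*\le\Theta\,U^*,
\end{equation}
{\it where $U$ is the solution in the ball of measure $|D|$.}

By exhaustion and comparison, we may assume that $D$ is bounded and smooth. Let $E$ be a $0$-hull of $D$. By \eqref{hullineq}, \eqref{radialode} and Lemma \ref{radial},
\begin{equation}\label{bdtheta}
\int_{\partial D}\frac{dH^{n-1}}{|\nabla u_D|}\ge\frac{P(E)^2}{I(E)}\ge\frac{1}{\Theta\,\Gamma(0,|E|)}\ge\frac{1}{\Theta\,\Gamma(0,|D|)} .
\end{equation}
Write $u=u_D$ and $\mu=\mu_u$. By Sard's theorem, $\{u>t\}$ is smooth for a.e.\ $t\in(0,\max u)$. In this set $u-t$ is the solution for $f(\cdot+t)\in\cF$. So \eqref{bdtheta} and the coarea formula give
\[
-\mu'(t)\ge\int_{\{u=t\}}\frac{dH^{n-1}}{|\nabla u|}\ge\frac1{\Theta\,\Gamma(t,\mu(t))}\qquad\text{for a.e.\ }t\in(0,\max u).
\]
The function $y(t)=U^*(\mu(t))$ is nonnegative and nondecreasing. By \eqref{radialode} and the monotonicity of $\Gamma$ in its first variable,
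\[
y'(t)\ge\frac{\Gamma(y(t),\mu(t))}{\Theta\,\Gamma(t,\mu(t))}\ge\frac1\Theta\qquad\text{for a.e.\ $t$ such that }y(t)\le t .
\]
Suppose that $y(t_1)<t_1/\Theta$ for some $t_1<\max u$. Let $t_0$ be the supremum of the $t\in[0,t_1)$ with $y(t)\ge t/\Theta$. Then $y(t_0)\ge t_0/\Theta$ by monotonicity, and $y(t)<t$ on $(t_0,t_1)$. Hence $y(t_1)\ge y(t_0)+(t_1-t_0)/\Theta\ge t_1/\Theta$, a contradiction. Thus $t\le\Theta\,U^*(\mu(t))$ for all $t<\max u$, which gives \eqref{theta}.

\smallskip\noindent{\it Part 3: $\Theta=1$.} We use \eqref{theta} with $D=E$ to estimate the last term of \eqref{key}. By \eqref{N} and the monotonicity of $f$,
\[
\int_{B_E}N(U)-\int_EN(u_E)\le\int_{B_E}\big(N(U)-N(\Theta U)\big)\le(\Theta-1)\int_{B_E}Uf(U).
\]
By \eqref{firstintegral}, $(M-U)f(U)\ge W(U)\ge\frac12|\nabla U|^2$. Since $\int|\nabla U|^2=\int Uf(U)$, it follows that
\[
M\,I(B_E)=\int_{B_E}Uf(U)+\int_{B_E}(M-U)f(U)\ge\frac32\int_{B_E}Uf(U).
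\]
Hence the last term of \eqref{key} is at most $\frac23(\Theta-1)$. Dividing by $P(E)^2/P(B_E)^2\ge1$ and taking the supremum, we find
\[
\Theta\le1+\tfrac23(\Theta-1).
\]
As $\Theta$ is finite, $\Theta=1$. Now \eqref{theta} and \eqref{bdtheta} prove the theorem for $f\in\cF$.

\smallskip\noindent{\it Part 4: general $f$.} Let $f$ satisfy (H1) and (H2). For large $k$, let $f_k$ be a Bernstein polynomial on $[0,M]$ of $\min\{f(t),k(M-t)\}$, of degree high enough that the uniform error is at most $1/k$. Bernstein polynomials preserve monotonicity, concavity and the values at the endpoints, so $f_k\in\cF$. Also $f_k\to f$ boundedly on $[0,M)$, so the functions $W_k(t)=\int_t^Mf_k$ converge uniformly to $W$.

By the strong convexity of \eqref{energy}, the corresponding solutions $u_k$ and $U_k$ converge to $u$ and $U$ in $H^1_0$. Symmetrization is a contraction in $L^2$, so $u^\sharp\le U$. If $\Omega$ is bounded and smooth, the convergence is in $C^1$ up to the boundary, because the Laplacians are uniformly bounded. By Hopf's lemma, \eqref{boundary} passes to the limit as well.
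\end{proof}

We record the two main examples. They correspond to $f(t)=1-ct$ and to $f(t)=\phi(1-t)$.

\begin{corollary}\label{linear}
Let $c>0$. Let $u\in H_0^1(\Omega)$ and $U\in H^1_0(B)$ solve $-\Delta v+cv=1$. Then $u^\sharp\le U$.
\end{corollary}

Here $cu(x)$ is the probability that Brownian motion with generator $\Delta$, started at $x$, remains in $\Omega$ until an independent exponential time of rate $c$. So, for every threshold, the set of starting points whose survival probability exceeds it is largest for the ball.

\begin{corollary}\label{reaction}
Let $\phi:(0,1]\to(0,\infty)$ be concave and nondecreasing. Let $w_\Omega\ge0$ solve $\Delta w=\phi(w)\chi_{\{w>0\}}$ in $\Omega$, with $1-w\in H^1_0(\Omega)$. Then
\[
|\{x\in\Omega:w_\Omega(x)\le\theta\}|\le|\{x\in B:w_B(x)\le\theta\}|\qquad\text{for all }\theta\in[0,1).
\]
\end{corollary}

This includes the rates $\phi(w)=\lambda w^q$, $0\le q\le1$, and the Michaelis--Menten rate $\lambda w/(K+w)$. The case $\theta=0$ is the classical comparison of dead cores \cite{BSS,D}.

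\begin{remark}\label{variable}
Unlike Talenti's theorem, Corollary \ref{linear} does not extend to variable coefficients. Let $a\ge1$ be smooth and radial, equal to $1$ near $\partial B$ but not identically $1$. Let $v\in H^1_0(B)$ solve $-{\rm div}(a\nabla v)+cv=1$. Comparing energies gives $\int v<\int U$. So the boundary flux $|B|-c\int v$ of $v$ exceeds that of $U$, and $v^\sharp=v>U$ near $\partial B$.
\end{remark}

\section{A counterexample without monotonicity}\label{CE}

The idea is to drill a small hole where the solution is nearly flat, and to add the removed volume at the outer boundary.

\begin{theorem}\label{counter}
Let $n\ge3$. There are a concave Lipschitz function $f$ on $[0,\infty)$, with $f(0)>0$ and $f(t)/t$ strictly decreasing, and a spherical shell $\Omega$, such that the positive solutions $u$ of $({\rm P}_\Omega)$ and $U$ of $({\rm P}_B)$ are unique and satisfy $\mu_u(t)>\mu_U(t)$ for some $t>0$.
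\end{theorem}

\begin{proof}
Let $\phi$ be the radial solution of $\Delta\phi+\phi=0$ with $\phi(0)=1$. It decreases until its first zero $j$. For small $\rho>0$ put $V_\rho=1$ on $[0,\rho]$ and, for $\rho<r<j$,
\[
V_\rho(r)=\phi(r)\Big[\frac1{\phi(\rho)}-\rho^{n-1}\phi'(\rho)Z_\rho(r)\Big],\qquad Z_\rho(r)=\int_\rho^r\frac{ds}{s^{n-1}\phi(s)^2} .
\]
This function is $C^1$, and for $r>\rho$ it is decreasing and solves $\Delta V+V=0$. Direct differentiation gives $\partial_\rho V_\rho=\rho^{n-1}\phi(\rho)\phi(r)Z_\rho(r)$. As $\rho\to0$, we have $V_\rho\to\phi$ in $C^1_{\rm loc}(0,j)$, and $Z_\rho(r)/Z_\rho(r')\to1$ for $r,r'$ in compact subsets of $(0,j)$.

Define $r_t(\rho)$ by $V_\rho(r_t(\rho))=t$, and $r_t$ by $\phi(r_t)=t$. For $0<a<1/2$ we have $\partial_\rho r_a(\rho)>0$ and
\[
A(a,\rho):=\frac{\partial_\rho\big(r_{1/2}(\rho)^n\big)}{\partial_\rho\big(r_a(\rho)^n\big)}\ \longrightarrow\ \frac{r_{1/2}^{n-1}\,|\phi'(r_a)|}{2a\,r_a^{n-1}\,|\phi'(r_{1/2})|}\qquad\text{as }\rho\to0 .
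\]
The limit tends to infinity as $a\to0$. Fix $a$, and then $\rho$, so that $A(a,\rho)>2^{n/(n-2)}$. Let $B$ be the ball of radius $r_a(\rho)$.

For $0<r\le\eps<\rho$ put
\[
Y(r)=1-a\Big[\frac{r^2}{2n}+\frac{\eps^n}{n(n-2)r^{n-2}}-\frac{\eps^2}{2(n-2)}\Big].
\]
Then $Y$ is increasing, $-\Delta Y=a$, $Y(\eps)=1$ and $Y'(\eps)=0$. Define $h_t$ by $Y(h_t)=t$. As $\eps\to0$, we have $h_t^{n-2}\sim a\eps^n/(n(n-2)(1-t))$, and so
\[
(h_{1/2}/h_a)^n\to\big(2(1-a)\big)^{n/(n-2)}<A(a,\rho).
\]
For small $\eps$, choose $\rho'>\rho$ with $r_a(\rho')^n-r_a(\rho)^n=h_a^n$. The shell $\Omega=\{h_a<|x|<r_a(\rho')\}$ has the same measure as $B$.

Let $v=Y$ for $|x|\le\eps$ and $v=V_{\rho'}$ for $|x|\ge\eps$. Then $v$ is $C^1$, it equals $a$ on $\partial\Omega$, and in $\Omega$ it satisfies $a\le v\le1$ and $-\Delta v\le v$. Moreover,
\[
\frac{|\{v>\frac12\}|-|\{V_\rho>\frac12\}|}{\omega_n}=r_{1/2}(\rho')^n-r_{1/2}(\rho)^n-h_{1/2}^n=\big(A(a,\rho)+o(1)\big)h_a^n-h_{1/2}^n .
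\]
Fix $\eps$ so small that this is positive. Then fix $\eta>0$ so small that
\begin{equation}\label{gap}
|\{v>\tfrac12\}|>|\{(1+\eta)V_\rho>\tfrac12\}| .
\end{equation}

Now set $M=1+\eta-a$ and
\[
f(t)=\min\{t+a,\ (M-t)/\eta\}.
\]
This function is concave, $f(t)/t$ is strictly decreasing, and $f(t)=t+a$ for $t\le1-a$. Positive solutions are unique by the theorem of Brezis and Oswald \cite{BO}. In $\Omega$, the function $v-a$ is a subsolution lying below the supersolution $M$. Hence $u\ge v-a$. In $B$, the function $(1+\eta)V_\rho-a$ is a supersolution lying above the subsolution $0$. Hence $U\le(1+\eta)V_\rho-a$. By \eqref{gap}, $\mu_u(\frac12-a)>\mu_U(\frac12-a)$.
\end{proof}

\section{Appendix}

We prove Lemma \ref{minkowski}. The extended Minkowski inequality of \cite{AFM} states the following. Let $A\subset\R^n$, $n\ge3$, be a bounded open set with smooth boundary, let $H$ be the sum of the principal curvatures of $\partial A$, and let $A^*\supset A$ be its strictly outward minimizing hull. Then
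\begin{equation}\label{AFM}
\int_{\partial A}|H|\,dH^{n-1}\ge c_n\,P(A^*)^{\frac{n-2}{n-1}},\qquad c_n=(n-1)\sigma_n^{\frac1{n-1}} .
\end{equation}
We use only that $A^*$ is a bounded set containing $A$. For $n=2$, \eqref{AFM} says that the total absolute curvature is at least $2\pi$.

\begin{proof}[Proof of Lemma \ref{minkowski}]
By Lemma \ref{parallel}(i), $p(\tau)=P(E^\tau)$ is nonincreasing and at most $P(E)$. Fix $0\le\varphi\in C_c^\infty(0,\max d)$. Let $d_\eps$ be the standard mollification of $d$, so that $|d_\eps-d|\le\eps$. For small $\eps$, the functions $\varphi(d_\eps)$ are supported in a fixed compact subset $K$ of $E$.

Near $K$, the function $d$ is semiconcave and, by Lemma \ref{parallel}(iii), superharmonic. Hence $D^2d_\eps\le C\,{\rm Id}$ and $\Delta d_\eps\le0$ on $K$. At almost every point, $\nabla d_\eps\to\nabla d$, and $D^2d_\eps$ converges to the pointwise Hessian $D^2d$. At almost every point we also have $|\nabla d|=1$ and $D^2d(\nabla d,\nabla d)=0$, because $d$ is affine along the segment to a nearest boundary point.

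Where $\nabla d_\eps\ne0$, let $\nu=\nabla d_\eps/|\nabla d_\eps|$ and let $H$ be the mean curvature of the level set of $d_\eps$. Put
\[
\alpha_\eps=D^2d_\eps(\nu,\nu),\qquad T_\eps=H|\nabla d_\eps|=-\Delta d_\eps+\alpha_\eps ,
\]
and set $\alpha_\eps=T_\eps=0$ elsewhere. The quantity $-T_\eps$ is the tangential trace of $D^2d_\eps$. Thus $(\alpha_\eps)_+$ and $(T_\eps)_-$ are uniformly bounded on $K$, and both tend to zero a.e. Since
\[
|T_\eps|\le-\Delta d_\eps+(\alpha_\eps)_++2(T_\eps)_- ,
\]
dominated convergence and an integration by parts give
\begin{equation}\label{upper}
\limsup_{\eps\to0}\int|T_\eps|\,\varphi(d_\eps)\,dx\le\lim_{\eps\to0}\int\varphi'(d_\eps)|\nabla d_\eps|^2dx=\int\varphi'(\tau)p(\tau)\,d\tau .
\end{equation}

For a.e.\ $\tau$ in the support of $\varphi$, the set $A=\{d_\eps>\tau\}$ is smooth. It contains the outward minimizing set $E^{\tau+\eps}$, so $P(A^*)\ge p(\tau+\eps)$. By the coarea formula and \eqref{AFM},
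\[
\int|T_\eps|\,\varphi(d_\eps)\,dx=\int\varphi(\tau)\int_{\{d_\eps=\tau\}}|H|\,dH^{n-1}d\tau\ge c_n\int\varphi(\tau)\,p(\tau+\eps)^{\frac{n-2}{n-1}}d\tau .
\]
Together with \eqref{upper}, this shows that $p'\le-c_np^{\frac{n-2}{n-1}}$ in the sense of distributions on $(0,\max d)$. Hence the nonincreasing function $(p/\sigma_n)^{1/(n-1)}$ has derivative at most $-1$ almost everywhere. Since it is bounded by $L$, it is at most $L-\tau$ at $\tau$.
\end{proof}

\end{document}
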